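\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Isolated boundary singularities]{Isolated boundary singularities at the critical Sobolev and Hardy--Sobolev exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions of
\[
-\Delta u=|x|^{-s}u^{2^*(s)-1}\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om\setminus\{0\},
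\]
near a point $0\in\partial\Om$, where $N\ge3$, $0\le s<2$ and $2^*(s)=\frac{2(N-s)}{N-2}$. No growth condition is imposed. We prove that every solution satisfies $u\le C\operatorname{dist}(x,\partial\Om)|x|^{-N/2}$, that its Pohozaev invariant is nonpositive, and that the invariant is negative exactly when the matching lower bound holds. If $s=0$, or if the boundary is flat, the singularity is removable if and only if the invariant vanishes. For $s=0$ this settles the a priori estimate left open by Xiong \cite{X}. Every invariant between that of the least energy homogeneous solution and zero is realized by a log-periodic solution in the half-space. For $s=0$ and small invariant this solution is unique up to dilation, and it gives the asymptotics of all local solutions with that invariant. Finally, we show that the extremal parameter of the Li--Lin problem can fail to be attained only through the infinite bubble tower proposed by He and Lv \cite{HL}. The sign of the invariant comes from a maximum principle for a stream function of the Pohozaev current.
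\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N\ge3$, $0\le s<2$ and $q:=2^*(s)=\frac{2(N-s)}{N-2}$, and let $\Om\subset\R^N$ be a domain with $0\in\partial\Om$. We are concerned with the problem
\begin{equation}\label{eq:E}
\begin{cases}
-\Delta u=|x|^{-s}u^{q-1}-\la|x|^{-s_1}u^{p-1},\quad u>0&\text{in }\Om\cap B_{r_0},\\
u=0&\text{on }(\partial\Om\cap B_{r_0})\setminus\{0\}.
\end{cases}\tag{$E_\la$}
\end{equation}
Here either $\la=0$, or $\la>0$, $0\le s_1<s$ and $q<p<2^*(s_1)$. Solutions are classical, and continuous up to the boundary away from $0$. The singularity is \emph{removable} if $u$ is bounded near $0$. A \emph{global solution} is a solution of $(E_0)$ with $\Om=\R^N_+$ and $r_0=\infty$.

For $\la>0$ this is the equation of the Li--Lin problem \cite{LL,CZZ}. He and Lv \cite{HL} showed that the attainment of its extremal parameter $\la^*$ depends on whether certain solutions of \eqref{eq:E} have a removable singularity. They asked which nonremovable singularities can arise \cite[Remark 5.6]{HL}.

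This question is not settled even for $\la=s=0$. For interior singularities of $-\Delta u=u^{\frac{N+2}{N-2}}$, the answer is due to Caffarelli, Gidas and Spruck \cite{CGS}, see also \cite{KMPS}: the Pohozaev invariant is nonpositive, it vanishes only for removable singularities, and all other solutions are asymptotic to Fowler solutions. Boundary singularities of $-\Delta u=u^m$ with subcritical $m$ were described by Bidaut-V\'eron, Ponce and V\'eron \cite{BPV} and constructed in \cite{DMP,AKW,SZ}. At the critical exponent, Xiong \cite{X} obtained the bound $u\le C|x|^{-\frac{N-2}2}$ away from the normal direction, and studied removability under the assumption that it holds in all directions. Wang and Xiong \cite{WX} then found log-periodic solutions, including a locally unique family which concentrates at a particular period. Hence the bound cannot hold with a universal constant. For harmonic functions with a critical Neumann condition, the singular solutions have been classified by Jin, Liao and Xiong \cite{JLX} and by Bogo \cite{B}. Both proofs start from a universal bound.

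We use the notation
\begin{gather*}
a:=\frac{N-2}2,\qquad d(x):=\operatorname{dist}(x,\partial\Om),\qquad \theta:=N-s_1-ap,\\
\Phi_u(x):=|x|^au(x),\qquad u_r(y):=r^au(ry),
\end{gather*}
and call $u_r$ a \emph{dilate} of $u$. The \emph{profile} of a global solution $U$ is $v(t,\sigma)=e^{at}U(e^t\sigma)$, defined on $\R\times S_+$, where $S_+=S^{N-1}\cap\R^N_+$. We write $A\asymp B$ if $A/B$ lies between two positive constants. Our standing assumption on the boundary is the following.
\begin{itemize}[leftmargin=3.2em]
\item[$(H_\alpha)$] $\Om\cap B_{r_0}=\{x_N>h(x')\}\cap B_{r_0}$, where $h\in C^{1,\alpha}$, $0<\alpha\le1$, $h(0)=0$ and $\nabla h(0)=0$. If $s=0$, then $\alpha=1$.
\end{itemize}
The outer normal is denoted by $\nu$. The Pohozaev integral and the Pohozaev invariant are
\begin{gather*}
P(r,u):=\int_{\Om\cap\partial B_r}\Big[r|\partial_ru|^2-\frac r2|\nabla u|^2+au\,\partial_ru+\frac{r^{1-s}u^q}{q}-\frac{\la r^{1-s_1}u^p}{p}\Big],\\
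\PP(u):=\lim_{r\to0}P(r,u).
\end{gather*}

\begin{theorem}\label{thm:main}
Assume $(H_\alpha)$ and let $u$ be any solution of $(E_0)$. Then
\[
u(x)\le C\,d(x)|x|^{-N/2}\quad\text{near }0,
\]
the limit $\PP(u)$ exists, and $\PP(u)\le0$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\PP(u)<0$ if and only if $u\asymp d(x)|x|^{-N/2}$ near $0$. In this case every sequence $u_{r_n}$, $r_n\to0$, has a subsequence converging to an axially symmetric global solution with the same invariant.
\item Let $s=0$, or let $x\cdot\nu\le0$ on $\partial\Om$ near $0$. Then $\PP(u)=0$ if and only if the singularity is removable.
\end{enumerate}
\end{theorem}

Part (ii) covers flat boundaries for every $s$. The theorem also extends Pohozaev's nonexistence theorem. If $\Om$ is a bounded $C^{1,1}$ domain, starshaped with respect to $0\in\partial\Om$, then there is no positive solution in $\Om$ which vanishes on $\partial\Om\setminus\{0\}$, whatever its behaviour at $0$. Indeed, \eqref{eq:poh} below would give $\PP(u)=\frac12\int_{\partial\Om}(x\cdot\nu)|\partial_\nu u|^2>0$.

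Let $\Lambda$ be the minimum of $\int_{S_+}(|\nabla\varphi|^2+a^2\varphi^2)$ over $\varphi\in H^1_0(S_+)$ with $\|\varphi\|_q=1$, and let $\PP_*=-(\frac12-\frac1q)\Lambda^{q/(q-2)}$. This is the largest invariant of a global solution whose profile is independent of $t$.

\begin{theorem}\label{thm:exist}
For every $0\le s<2$ and every $\PP\in(\PP_*,0)$ there is a global solution $U_\PP$ with invariant $\PP$ whose profile is nonconstant and periodic in $t$. After a translation, the profile is even in $t$ and decreasing on the first half of its period $T(\PP)$.
\end{theorem}

\begin{theorem}\label{thm:unique}
Let $s=0$. There is $\delta_N>0$ such that the following hold for $-\delta_N<\PP<0$.
\begin{enumerate}[label=(\roman*)]
\item Every global solution with invariant $\PP$ is a dilate of $U_\PP$.
\item If $\partial\Om$ is flat near $0$ and $u$ solves $(E_0)$ with $\PP(u)=\PP$, then there are a dilate $U$ of $U_\PP$ and $\gamma>0$ such that $u=U(1+O(|x|^\gamma))$ as $x\to0$.
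\end{enumerate}
As $\PP\uparrow0$, we have $\sup\Phi_{U_\PP}\asymp|\PP|^{-1/2}$, and $T(\PP)$ tends to the unique root $T_*$ of
\begin{equation}\label{eq:T}
\sum_{l\ge1}\Big(\sinh^{2-N}\frac{lT_*}2-\cosh^{2-N}\frac{lT_*}2\Big)=\frac12 .
\end{equation}
\end{theorem}

No symmetry, periodicity or growth is assumed in (i). Global solutions with $\PP\le-\delta_N$ obey a universal bound (Proposition \ref{prop:global}), so the periodic family is the only obstruction to such a bound.

We return to the Li--Lin problem. For bounded $\Om$, let $\la^*$ be the supremum of those $\la>0$ for which the equation in \eqref{eq:E} has a positive solution in $H^1_0(\Om)$. Suppose that $\theta<\alpha$ and $\la^*>0$. By \cite[Theorem 1.1 and Proposition 5.5]{HL}, $\la^*$ is finite, and solutions with $\la_n\to\la^*$ converge along a subsequence to a solution $u_0$ of $(E_{\la^*})$. If its singularity is removable, then $\la^*$ is attained.

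\begin{theorem}\label{thm:tower}
Assume $(H_\alpha)$, $\la>0$ and $\theta<\alpha$. Let $u$ solve \eqref{eq:E} with $\Phi_u$ bounded and $\PP(u)=0$, and suppose that the singularity is not removable. Then there are $r_k\downarrow0$ with
\begin{equation}\label{eq:law}
r_{k+1}^{\frac N2-\theta}\asymp\la\,r_k^{\frac N2},\qquad
u(x)\asymp d(x)\Big(r_k^{-\frac N2}+\frac{r_{k+1}^{N/2}}{|x|^N}\Big)\quad\text{for }r_{k+1}\le|x|\le r_k,
\end{equation}
and every subsequence of $(u_{r_k})$ has a further subsequence converging to a global solution of finite energy. This applies to every limit $u_0$ as above whose singularity is not removable.
\end{theorem}

The first relation in \eqref{eq:law} was derived formally in \cite[Remark 5.6]{HL} as one possible mechanism. Theorem \ref{thm:tower} shows that there is no other.

We now outline the arguments. In the interior case the sign of $\PP$ is read off from a phase plane, whereas here symmetry leaves two variables. We write the Pohozaev current as the rotated gradient of a function $\Psi$, and observe that $\Psi$ is a supersolution of a degenerate elliptic equation. A Hopf lemma for $\Psi$ then gives $\PP<0$ for every profile bounded above and below (Lemma \ref{lem:sign}). Potentials of the momentum flux have been used in a similar spirit for water waves \cite{KLW}. For $s=0$, rescalings may concentrate at infinitely many interior points. Their normalized limit is a sum of Green functions in equilibrium, and we show that its Pohozaev integral is strictly negative. This allows us to carry out the neck argument of \cite{KMPS} without an upper bound. For Theorem \ref{thm:unique} we classify these equilibria by a convexity identity, and pass to solutions by local Pohozaev identities, as in \cite{DLY}.

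\section{Preliminaries}\label{sec:pre}

Solutions are $C^1$ up to the boundary away from $0$. For $0<\rho<r$, the Pohozaev identity reads (see the proof of \cite[Lemma 2.1]{HL} for $C^{1,\alpha}$ boundaries)
\begin{equation}\label{eq:poh}
P(r,u)-P(\rho,u)=-\frac{\la\theta}p\int_{\Om\cap(B_r\setminus B_\rho)}\frac{u^p}{|x|^{s_1}}-\frac12\int_{\partial\Om\cap(B_r\setminus B_\rho)}(x\cdot\nu)|\partial_\nu u|^2,
\end{equation}
where $|x\cdot\nu|\le C|x|^{1+\alpha}$. In particular $P(r,U)\equiv\PP(U)$ for global solutions. We denote by $P_0(r,w)$ the quadratic part of $P(r,w)$ for $\Om=\R^N_+$. With $\bar z=(z',-z_N)$, set
\begin{gather*}
X=\overline{\R^N_+}\setminus\{0\},\qquad G(y,z)=|y-z|^{2-N}-|y-\bar z|^{2-N},\\
\BB_\ep(y)=c_N\Big(\frac{\ep}{\ep^2+|y|^2}\Big)^a,\qquad c_N=(N(N-2))^{a/2}.
\end{gather*}
Fix $0\le\chi\in C_c^\infty(B(e_N,\frac12))$, $\chi\not\equiv0$. We measure the size of $u$ at scale $r$ by
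\[
b(r)=b(r,u):=\int\chi\,u_r=r^{a-N}\int\chi(x/r)u(x)\,dx .
\]
This function and its derivatives in $r$ depend continuously on $u\in L^1_\loc$.

We shall use the description of interior blow-up given by Li and Nguyen \cite{LN}. For the Laplacian it goes back to the analysis of Schoen, Li \cite{L} and Chen and Lin \cite{CL}. Let $u_n>0$ solve $-\Delta u_n=u_n^{\frac{N+2}{N-2}}$ in an open set $D$. Then, along a subsequence, $(u_n)$ is locally bounded outside a set $Z$ without accumulation points in $D$, and for each $z\in Z$ there are local maximum points $z_n\to z$ of $u_n$ and $\ep_n\to0$ such that
\begin{equation}\label{eq:LN}
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \sup_{B(z,\delta)}\Big|\frac{u_n}{\BB_{\ep_n}(\cdot-z_n)}-1\Big|=0 .
\end{equation}

We call $(u_n)$ \emph{admissible} if $u_n>0$ solves the equation, with a parameter $\la_n\to0$, in
\[
\{y_N>h_n(y'),\ R_n^{-1}<|y|<R_n\}
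\]
and vanishes on the graph of $h_n$, where $R_n\to\infty$ and $h_n\to0$ in $C^{1,\alpha}_\loc$. Unless $\la_n\equiv0$, we also require $s>0$ and $\Phi_{u_n}\le C$. Sequences of global solutions are admissible. So are the sequences $u_{r_n}$, $r_n\to0$, in Theorems \ref{thm:main} and \ref{thm:tower}, with $\la_n=\la r_n^\theta$. Convergence up to the boundary is understood after flattening.

\begin{lemma}\label{lem:alt}
Let $(u_n)$ be admissible and $b_n=b(1,u_n)$. Along a subsequence, one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $u_n$ converges in $C^1_\loc(X)$ to a global solution.
\item $b_n\to0$, and $u_n/b_n$ converges in $L^1_\loc(\R^N_+)$ and in $C^1_\loc(X\setminus Z)$ to
\begin{equation}\label{eq:w}
w=Ay_N+By_N|y|^{-N}+\sum_{z\in Z}m_zG(y,z),\qquad A,B\ge0,\quad m_z>0,
\end{equation}
where $Z\subset\R^N_+$ has no accumulation point in $X$, and $Z=\emptyset$ if $s>0$. At each $z\in Z$, \eqref{eq:LN} holds with $c_N\ep_n^a/b_n\to m_z$, and $R_z:=w-m_z|y-z|^{2-N}$ satisfies
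\begin{equation}\label{eq:bal}
R_z(z)=0,\qquad\nabla R_z(z)=0 .
\end{equation}
Moreover, $P(1,u_n)/b_n^2\to P_0(r,w)=:P_0(w)$ whenever $Z\cap\partial B_r=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} If $s>0$, then $(u_n)$ is locally bounded in $X$. For $\la_n\equiv0$ this follows from the doubling lemma \cite{PQS} and the Liouville theorems of Gidas and Spruck in $\R^N$ and $\R^N_+$ \cite{GS1,GS2}, since $q<2^*(0)$. Otherwise it is an assumption.

Let $s=0$, and let $Z$ be the blow-up set in $D=\R^N_+$. By \eqref{eq:LN}, $(u_n)$ is bounded in $L^1_\loc(\R^N_+)$. Near a boundary point $y_0\ne0$ we argue as in \cite{DLN}. The Kelvin transform in the unit sphere about $y_0-e_N$ preserves the equation, and the transformed boundaries converge in $C^{1,1}$ to a sphere near $y_0$. Moving planes in caps of a fixed small height show that, in a fixed neighbourhood of $y_0$, the transformed solutions increase in all directions close to the inner normal. Hence $u_n$ is bounded near $y_0$ by a multiple of its integral over a fixed compact subset of $\R^N_+$. Thus $Z$ has no accumulation point in $X$, and $(u_n)$ is locally bounded in $X\setminus Z$.

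\emph{Step 2.} In $X\setminus Z$ we have $-\Delta u_n=V_nu_n$ with $V_n$ locally bounded, so the interior and boundary Harnack inequalities apply. If $Z=\emptyset$, they give $u_n\le Cb_n$ locally in $X$, and (a) holds unless $b_n\to0$. If $z\in Z$, they give, together with \eqref{eq:LN}, that $b_n\asymp\ep_n^a$, that $u_n\le Cb_n$ locally in $X\setminus Z$, and that $u_n\le Cb_n|y-z_n|^{2-N}$ near $z$.

So if (a) fails, $u_n/b_n$ converges as stated to a positive superharmonic function $w$. It vanishes on $\partial\R^N_+\setminus\{0\}$ and is harmonic outside $Z$. The theorems of Riesz and Herglotz give \eqref{eq:w}, and \eqref{eq:LN} identifies $m_z$. The last assertion holds because $P(1,u_n)-P(r,u_n)=o(b_n^2)$ by \eqref{eq:poh}.

\emph{Step 3.} On a small sphere $\Sigma=\partial B(z,\delta)$ with outer normal $\nu$, define
\[
Q_0(w)=\int_\Sigma\Big[\delta|\partial_\nu w|^2-\frac\delta2|\nabla w|^2+aw\,\partial_\nu w\Big],\qquad
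Q_i(w)=\int_\Sigma\Big[\partial_iw\,\partial_\nu w-\frac{\nu_i}2|\nabla w|^2\Big].
\]
For $s=0$, solutions satisfy the Pohozaev identities
\begin{equation}\label{eq:Q}
Q_0(u)=-\frac\delta q\int_\Sigma u^q,\qquad Q_i(u)=-\frac1q\int_\Sigma u^q\nu_i\quad(1\le i\le N).
\end{equation}
Dividing by $b_n^2$, we obtain $Q_0(w)=Q_i(w)=0$. On the other hand, with $\omega=(N-2)|S^{N-1}|$, every function of the form \eqref{eq:w} satisfies
\begin{equation}\label{eq:Qw}
Q_0(w)=-a\omega\,m_zR_z(z),\qquad Q_i(w)=-\omega\,m_z\partial_iR_z(z).
\end{equation}
This proves \eqref{eq:bal}.
\end{proof}

\begin{lemma}\label{lem:neg}
In case (b) we have $P_0(w)\le0$. If $P_0(w)=0$, then $w$ is a multiple of $y_N$ or of $y_N|y|^{-N}$, and accordingly $b'(1,u_n)/b(1,u_n)$ tends to $\frac N2$ or to $-\frac N2$.
\end{lemma}

\begin{proof}
Let $Z\cap\partial B_r=\emptyset$. Write $w=w^-+w^+$, where $w^-$ consists of $By_N|y|^{-N}$ and the terms with $|z|<r$. In $\R^N_+\setminus B_r$, the harmonic function
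\[
\zeta:=(y\cdot\nabla+a)w^-=-\frac{NBy_N}{2|y|^N}-a\sum_{|z|<r}m_z(|y|^2-|z|^2)\big(|y-z|^{-N}-|y-\bar z|^{-N}\big)
\]
is negative unless $w^-=0$, and so is $\zeta_\infty:=\lim_{|y|\to\infty}|y|^N\zeta/y_N$.

In orthonormal Dirichlet eigenfunctions $\varphi_k$ of $S_+$, we have expansions $w^\pm=\sum c_k^\pm|y|^{-a\pm\beta_k}\varphi_k$ near $\partial B_r$. They give
\[
P_0(r,w)=-2\sum_k\beta_k^2c_k^+c_k^-=\int_{\R^N_+\cap\partial B_r}(\zeta\,\partial_rw^+-w^+\partial_r\zeta).
\]
By Green's formula in $\R^N_+\setminus B_r$, applied to each term of $w^+$,
\begin{equation}\label{eq:P0}
P_0(r,w)=\omega\sum_{|z|>r}m_z\zeta(z)+\tfrac12|S^{N-1}|A\zeta_\infty\le0 .
\end{equation}
Equality holds only if $w^-=0$ or $w^+=0$.

Suppose that $P_0(w)=0$. If $Z=\emptyset$, then $AB=0$ and we are done. If $Z\ne\emptyset$, varying $r$ shows that $A=B=0$ and that $Z$ lies on a single sphere about $0$, so $Z$ is finite. The terms containing $|z-\tilde z|$ cancel in pairs in the following sum, and
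\[
\sum_{z\in Z}m_z\partial_NR_z(z)=(N-2)\sum_{z,\tilde z\in Z}m_zm_{\tilde z}\frac{z_N+\tilde z_N}{|\bar z-\tilde z|^N}>0 .
\]
This contradicts \eqref{eq:bal}.
\end{proof}

\section{The sign of the invariant}\label{sec:sign}

\begin{proposition}\label{prop:global}
Every global solution satisfies $\PP(U)\le0$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item For $\PP_1<0$, the global solutions with $\PP(U)\le\PP_1$ form a compact set in $C^1_\loc(X)$. They are axially symmetric, and their profiles satisfy $v\asymp\sigma_N$ uniformly.
\item If $\PP(U)=0$, then $s>0$ and $U$ has finite energy. For each small $\eta>0$, the set $\{t:b(e^t,U)\ge\eta\}$ is then an interval whose length is bounded independently of $U$.
\end{enumerate}
\end{proposition}

In the next two lemmas, $U$ is a global solution with $\inf_rb(r,U)>0$. By Lemma \ref{lem:alt}, every sequence of its dilates has a subsequence converging to a global solution. The Hopf lemma therefore gives $v\asymp\sigma_N$. The profile satisfies
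\begin{gather}
v_{tt}+\Delta_\sigma v-a^2v+v^{q-1}=0,\label{eq:v}\\
\PP(U)=\int_{S_+}\Big[\frac12v_t^2-\frac12|\nabla_\sigma v|^2-\frac{a^2}2v^2+\frac1qv^q\Big].\label{eq:H}
\end{gather}
Since $q>2$, Schauder estimates bound $v$ in $C^3(\R\times\overline{S_+})$.

\begin{lemma}\label{lem:sym}
The profile depends only on $t$ and $\phi=\arccos\sigma_N$, and $v_\phi\le0$.
\end{lemma}

\begin{proof}
We rotate planes, following \cite{BN}. For a unit vector $e'\perp e_N$ and $0<\vartheta\le\frac\pi2$, let $e=\cos\vartheta\,e_N+\sin\vartheta\,e'$ and
\[
S_\vartheta=\{\sigma\in S_+:\sigma\cdot e<0\},\qquad W_\vartheta(t,\sigma)=v(t,\sigma-2(\sigma\cdot e)e)-v(t,\sigma).
\]
Then $W_\vartheta$ solves a linear equation with a bounded coefficient in $\R\times S_\vartheta$, and $W_\vartheta\ge0$ on the boundary. If $S'\subset S_\vartheta$ is open and has small measure, the maximum principle holds for $W_\vartheta$ in $\R\times S'$, as one sees by testing with $e^{-|t|}(W_\vartheta)_-$. Hence $W_\vartheta\ge0$ for small $\vartheta$.

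Suppose that $W_\vartheta\ge0$ for some $\vartheta<\frac\pi2$. Then $W_\vartheta$ and all limits of its translates in $t$ are positive on the equatorial side of $S_\vartheta$. The strong maximum principle gives $\inf_{\R\times K}W_\vartheta>0$ for every compact $K\subset S_\vartheta$. Taking $K$ large and using the maximum principle outside $K$, we see that the inequality persists for slightly larger $\vartheta$. Thus $W_\vartheta\ge0$ for all $\vartheta\le\frac\pi2$ and all $e'$, which gives both claims.
\end{proof}

\begin{lemma}\label{lem:sign}
If $\inf_rb(r,U)>0$, then $\PP(U)<0$.
\end{lemma}

\begin{proof}
We work in the strip $\{(t,\phi):0<\phi<\frac\pi2\}$, with its Euclidean gradient and divergence. Set
\[
f=\frac{v_t}v,\qquad k=v^2\sin^{N-2}\phi,\qquad K=\frac{q-2}q\,v^{q-2},\qquad\ell=\frac\pi2-\phi .
\]
The functions $v_t/\ell$ and $v/\ell$ are bounded in $C^1$, and $v/\ell\ge c>0$. Hence $f$ is bounded in $C^1$ on the closed strip.

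\emph{Step 1.} Differentiating \eqref{eq:v} in $t$, we find
\[
\dv(k\nabla f)=-(q-2)v^{q-1}v_t\sin^{N-2}\phi=-\partial_t(kK).
\]
Therefore the function
\[
\Psi(t,\phi)=-\int_\phi^{\pi/2}k\,(f_t+K)\,d\phi'
\]
satisfies $k^{-1}\nabla\Psi=(-f_\phi,\,f_t+K)$. This vector field is bounded, and by Lemma \ref{lem:sym},
\begin{equation}\label{eq:super}
\dv(k^{-1}\nabla\Psi)=K_\phi\le0 .
\end{equation}
Clearly $\Psi(t,\frac\pi2)=0$. Since $v^2f_t=vv_{tt}-v_t^2$, equations \eqref{eq:v} and \eqref{eq:H} give
\[
|S^{N-2}|\,\Psi(t,0)=-\int_{S_+}\Big[|\nabla_\sigma v|^2+a^2v^2-v_t^2-\frac2qv^q\Big]=2\PP(U).
\]

\emph{Step 2.} Suppose that $\PP(U)\ge0$. Near $\ell=0$ write $k=\ell^2k_0$, where $k_0$ is bounded in $C^1$ and bounded below. Choose $M$ large and then $\delta$ small, so that $v_\phi\le-c<0$ and
\[
\dv\big(k^{-1}\nabla(\ell^3+M\ell^4)\big)=\partial_\ell\Big(\frac{3+4M\ell}{k_0}\Big)\ge0\qquad\text{for }\ell\le\delta .
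\]
Let $\psi(\ell)$ be smooth, equal to $\ell^3+M\ell^4$ for $\ell\le\delta/2$ and to $0$ for $\ell\ge\delta$. For $\delta/2\le\ell\le\delta$, $K_\phi$ is bounded above by a negative constant. So for small $\ep>0$, \eqref{eq:super} shows that $W=\Psi-\ep\psi$ satisfies $\dv(k^{-1}\nabla W)\le0$. Also $W\ge0$ on both edges of the strip.

We have $k\asymp\phi^{N-2}\ell^2$. Integrating from the nearer edge and using the Cauchy--Schwarz inequality, we get
\[
W_-(t,\phi)^2\le Ck(t,\phi)\int_0^{\pi/2}k^{-1}|\partial_\phi W_-|^2\,d\phi' .
\]
Testing the differential inequality with $e^{-\gamma|t|}W_-$ now gives
\[
\int e^{-\gamma|t|}\frac{|\nabla W_-|^2}k\le\gamma\int e^{-\gamma|t|}\frac{W_-|\partial_tW_-|}k\le C\gamma\int e^{-\gamma|t|}\frac{|\nabla W_-|^2}k .
\]
These integrals are finite, and there are no boundary terms, because $k^{-1}\nabla W$ is bounded. Taking $\gamma$ small, we conclude that $W\ge0$.

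\emph{Step 3.} Thus $\Psi\ge\ep\ell^3$ for $\ell\le\delta/2$. Since $K=0$ at $\ell=0$, the definition of $\Psi$ gives
\[
\Psi=-\tfrac13(k_0f_t)(t,\tfrac\pi2)\,\ell^3+o(\ell^3).
\]
Hence $f_t(t,\frac\pi2)\le-c<0$ for all $t\in\R$. This is impossible, because $f$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}]
If $\inf b=0$, then $\PP(U)=0$ by Lemma \ref{lem:alt}(b). Otherwise $\PP(U)<0$ by Lemma \ref{lem:sign}. For sequences with $\PP\le\PP_1<0$ only case (a) can occur, so (i) follows from the Hopf lemma and Lemma \ref{lem:sym}.

By Lemmas \ref{lem:alt} and \ref{lem:neg}, if $\eta$ is small, then every global solution with $\PP(U)=0$ satisfies $|rb'/b|\ge\frac N2-\frac14$ wherever $b<\eta$. So $b$ is strictly monotone on each component of $\{b<\eta\}$. Each component is therefore of the form $(0,r_1)$ or $(r_2,\infty)$, and $b$ decays on it towards $0$ or $\infty$ respectively. Thus $\{t:b(e^t)\ge\eta\}$ is an interval. If these intervals could be arbitrarily long or infinite, suitable dilates would converge to a global solution with $b\ge\eta$ and $\PP=0$, contrary to Lemma \ref{lem:sign}.

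It follows that $b(r)\le C\min\{r,1/r\}^{\frac N2-\frac14}$. By Lemma \ref{lem:neg} the limits of $U_r/b(r)$ as $r\to0$ or $r\to\infty$ have no poles, so $U_r+|\nabla U_r|\le Cb(r)$ on $S_+$. Hence $U$ has finite energy. If $s=0$, we multiply the equation by $\partial_NU$ and obtain
\[
\int_{\partial\R^N_+\cap(B_R\setminus B_r)}|\partial_NU|^2\le C\Big(\frac{b(r)^2}r+\frac{b(R)^2}R\Big)\to0\qquad\text{as }r\to0,\ R\to\infty,
\]
which contradicts the Hopf lemma.
\end{proof}

\begin{lemma}\label{lem:remov}
Assume $(H_\alpha)$ and let $u$ solve \eqref{eq:E}, with $\Phi_u$ bounded if $\la>0$. Then $b$ is bounded near $0$ and $\PP(u)$ exists. If $b(r)\to0$ as $r\to0$, then $\PP(u)=0$ and the singularity is removable.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:alt} to arbitrary sequences $u_{r_n}$, $r_n\to0$. It shows that, for small $r$, $b(r)\le C$ and $|\nabla u_r|\le Cb(r)$ on $r^{-1}\partial\Om\cap\partial B_1$. If $s>0$, it also gives $u_r\le Cb(r)$ on $\partial B_1$. By \eqref{eq:poh},
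\begin{equation}\label{eq:drift}
|r\,\partial_rP(r,u)|\le C(r^\alpha+\la r^\theta)\,b(r)^2,
\end{equation}
so $\PP(u)$ exists.

Let $b\to0$. Then $\PP(u)=0$ by Lemma \ref{lem:alt}(b). Call $r$ a record if $b(r)=\max_{(0,r]}b$. At a record, $b'\ge0$, and \eqref{eq:drift} gives $|P(r,u)|\le C(r^\alpha+\la r^\theta)b(r)^2$. By Lemma \ref{lem:neg}, as $r\to0$ through records, $u_r/b(r)$ converges in $C^1_\loc(X)$ to a multiple of $y_N$, and $rb'/b\to\frac N2$.

For small $r$, the maximum of $b$ on $(0,r]$ is attained at a record, where $b'>0$, so it is attained at $r$. Thus every small $r$ is a record. Hence $b(r)\le Cr^{\frac N2-\frac14}$ and $u\le C|x|^{3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:alt} to $u_{r_n}$, $r_n\to0$. In case (a) the limit has invariant $\PP(u)$, and in case (b) we have $\PP(u)=0$. Hence $\PP(u)\le0$.

If $\PP(u)<0$, only (a) occurs. Proposition \ref{prop:global}(i) and the $C^1$ convergence up to the boundary then give $u\asymp d|x|^{-N/2}$. Conversely, this estimate implies $\liminf_{r\to0}b>0$. In that case the limits satisfy $\inf b>0$, and $\PP(u)<0$ by Lemma \ref{lem:sign}. This proves (i), and shows that $\PP(u)=0$ implies $\liminf_{r\to0}b=0$.

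Let $\PP(u)=0$. If $s=0$, Proposition \ref{prop:global}(ii) excludes (a), so $b\to0$. If $x\cdot\nu\le0$, then $P(r,u)\ge0$ by \eqref{eq:poh}. Were $\limsup b>0$, there would be local minima $r_n\to0$ of $b$ with $b(r_n)\to0$, contrary to Lemma \ref{lem:neg}. So $b\to0$ in this case too. Conversely, $b\to0$ whenever $u$ is bounded. Now (ii) follows from Lemma \ref{lem:remov}.

We have seen that $Z=\emptyset$ for every sequence $u_{r_n}$, also when $s=0$. Hence $u_r$ is bounded in $C^1$ near $\partial B_1$ as $r\to0$, which gives the upper bound.
\end{proof}

\section{Existence for every \texorpdfstring{$\PP\in(\PP_*,0)$}{admissible invariant}}\label{sec:exist}

We use the fixed point index \cite{A} in a cone of monotone functions, an idea going back to Dancer \cite{D}.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $\mathcal C$ be the cone of nonnegative functions in $C([0,1]\times\overline{S_+})$ which are nonincreasing in the first variable. For $L>0$ we identify $[0,1]$ with $[0,L]$ by scaling. For $v\in\mathcal C$, let $z=\mathcal K_L(v)$ solve
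\[
-z_{tt}-\Delta_\sigma z+a^2z=v^{q-1},\qquad z=0\ \text{on }\partial S_+,\qquad z_t=0\ \text{at }t=0,L .
\]
The maximum principle for $z$ and $z_t$ shows that $\mathcal K_L(\mathcal C)\subset\mathcal C$. The even periodic extension of $z$ satisfies $C^1$ estimates independent of $L$. Hence $\mathcal K$ extends to a completely continuous map on $[0,\infty)\times\mathcal C$, where $\mathcal K_0(v)$ is the $t$-independent solution whose right-hand side is the average of $v^{q-1}$ in $t$. Nonzero fixed points extend to profiles of global solutions.

Fix $\PP\in(\PP_*,0)$. Solutions independent of $t$ have invariant at most $\PP_*$, so it suffices to find a fixed point with invariant $\PP$. Suppose that there is none, and let $F_L$ be the set of nonzero fixed points of $\mathcal K_L$ with invariant less than $\PP$. For every $L_1$, the set $\{(L,v):0\le L\le L_1,\ v\in F_L\}$ is compact by Proposition \ref{prop:global}(i), and it is open in the set of all fixed points with $L\le L_1$. Hence the index $i(\mathcal K_L,F_L)$ in $\mathcal C$ does not depend on $L$.

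The map $\mathcal K_0$ takes values in the subcone of $t$-independent functions, and $F_0$ is the set of all positive solutions of $-\Delta_\sigma v+a^2v=v^{q-1}$ in $H^1_0(S_+)$. This problem is superlinear, and subcritical in dimension $N-1$. The standard computation \cite{DLN,GS2} therefore gives $i(\mathcal K_0,F_0)=-1$.

Now fix $L>0$ and add $\tau(1-t/L)$ to the right-hand side. Since the index is not zero, there are fixed points $v_\tau\in\mathcal C$ for small $\tau>0$, and along a sequence $\tau\to0$ they converge to some $v\in F_L$. The function $-\partial_tv_\tau$ is a positive supersolution of the equation linearized at $v_\tau$ in $(0,L)\times S_+$. So $v_\tau$, and hence $v$, is stable there. The test function $v\sin(\pi t/L)$ gives
\[
(q-2)\int v^q\sin^2\frac{\pi t}L\le\frac{\pi^2}{L^2}\int v^2 .
\]
For large $L$ this is false, since $v\asymp\sigma_N$ with constants depending only on $\PP$.
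\end{proof}

\section{Uniqueness for small invariant}\label{sec:unique}

In this section $s=\la=0$ and the boundary is flat. A \emph{chain} is a function
\[
w=\sum_{j\in\mathbb Z}\mu_je^{at_j}G(\cdot,e^{t_j}e_N),\qquad\text{where }\mu_j\asymp1,\quad t_{j+1}-t_j\asymp1 .
\]
Let $w_*$ be the chain with $\mu_j=1$ and $t_j=jT_*$. We have $G(e^te_N,e^{t'}e_N)=e^{-a(t+t')}g(|t-t'|)$, where
\[
g(t)=\Big(2\sinh\frac t2\Big)^{2-N}-\Big(2\cosh\frac t2\Big)^{2-N}.
\]
This is a series in $e^{-(N/2+2l)t}$, $l\ge0$, with positive coefficients. Hence $g$, $-g'$ and $g''$ are positive and decay exponentially, and \eqref{eq:T} has exactly one root. At the pole $z=e^{t_i}e_N$ of a chain, and for $t_k<\log r<t_{k+1}$, a direct computation and \eqref{eq:P0} give
\begin{gather*}
e^{at_i}R_z(z)=\sum_{j\ne i}\mu_jg(|t_j-t_i|)-2^{2-N}\mu_i,\\
P_0(r,w)=\omega\sum_{i\le k<j}\mu_i\mu_jg'(t_j-t_i).
\end{gather*}
By \eqref{eq:T}, the conditions $R_z(z)=0$ and $P_0(r,w)=P_0(w_*)$ are thus equivalent to
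\begin{align}
\sum_{j\ne i}\Big[\frac{\mu_j}{\mu_i}g(|t_j-t_i|)-g(|j-i|T_*)\Big]&=0\qquad(i\in\mathbb Z),\label{eq:c1}\\
\sum_{i\le k<j}\Big[\mu_i\mu_jg'(t_j-t_i)-g'((j-i)T_*)\Big]&=0\qquad(k\in\mathbb Z).\label{eq:c2}
\end{align}
We regard this as a system for $\xi_j=\mu_j-1$ and $\delta_j=t_{j+1}-t_j-T_*$.

\begin{lemma}\label{lem:chain}
A chain satisfying \eqref{eq:c1} and \eqref{eq:c2} is a dilate of $w_*$. The linearization of this system at $\xi=\delta=0$ has no nonzero bounded solution.
\end{lemma}

\begin{proof}
Let $\chi_k=e^{-\gamma|k|}$, with $\gamma>0$ small, and $S=\sum\chi_k(\xi_k^2+\delta_k^2)$. We multiply \eqref{eq:c1} by $\chi_i(1-\mu_i^2)$ and \eqref{eq:c2} by $2\chi_k\delta_k$, and sum. Each bracket belonging to a pair $i<j$ is bounded by
\[
Ce^{-c(j-i)}\sum_{l=i}^j(|\xi_l|+|\delta_l|).
\]
So replacing all the weights in the terms of this pair by $\chi_i$ causes a total error of at most $C\gamma S$. Write $t=t_j-t_i$ and $t^*=(j-i)T_*$, so that $\sum_{i\le k<j}\delta_k=t-t^*$. Collecting the terms of each pair, we obtain $\sum_{i<j}\chi_iE_{ij}\le C\gamma S$, where
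\begin{align*}
E_{ij}={}&2\mu_i\mu_j\big[g(t^*)-g(t)-g'(t)(t^*-t)\big]+2\big[g(t)-g(t^*)-g'(t^*)(t-t^*)\big]\\
&+\Big(\frac{g(t)}{\mu_i\mu_j}+g(t^*)\Big)(\mu_i-\mu_j)^2 .
\end{align*}
Since $g>0$ and $g''>0$, we have $E_{ij}\ge0$ and $E_{k,k+1}\ge c\big(\delta_k^2+(\xi_{k+1}-\xi_k)^2\big)$. Moreover, \eqref{eq:c2} gives
\[
|\xi_k|\le C|\mu_k^2-1|\le C\sum_le^{-c|l-k|}\big(|\delta_l|+|\xi_{l+1}-\xi_l|\big).
\]
Hence $S\le C\gamma S$ with $C$ independent of small $\gamma$, and $S=0$.

For the linearized system we use the multipliers $-2\chi_i\xi_i$ and $2\chi_k\delta_k$. The same estimates hold, now with
\[
E_{ij}=2g''(t^*)\Big(\sum_{i\le k<j}\delta_k\Big)^2+2g(t^*)(\xi_i-\xi_j)^2.\qedhere
\]
\end{proof}

For $\PP<0$ define $\beta=\beta(\PP)>0$ and $\ep=\ep(\PP)$ by $\beta^2P_0(w_*)=\PP$ and $c_N\ep^a=\beta$. Let $\mathcal S_n$ be the set of solutions $u$ in $\R^N_+\cap\{e^{-n}<|y|<e^n\}$, vanishing on the flat boundary, for which there is a global solution $U$ with
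\[
P(\cdot,u)\equiv\PP(U)>-\frac1n,\qquad\Big|\frac uU-1\Big|\le\frac1n .
\]

\begin{lemma}\label{lem:conv}
Let $u_n\in\mathcal S_n$ have Pohozaev integral $\PP_n$, and let $\beta_n=\beta(\PP_n)$. Along a subsequence, $u_n/\beta_n$ converges to a dilate of $w_*$ in the sense of Lemma \ref{lem:alt}(b).
\end{lemma}

\begin{proof}
By Lemma \ref{lem:alt}, it suffices to treat the associated global solutions $U_n$. Proposition \ref{prop:global}(ii) excludes case (a) for all their dilates, so $b(r,U_n)\ge c\beta_n$ for all $r$. If we dilate so that $b(1,U_n)\ge\frac12\sup_rb(r,U_n)$, the limit $w$ has $b(\cdot,w)$ bounded, and $P_0(w)<0$ by Lemma \ref{lem:neg}. Hence $b(r,U_n)\asymp\beta_n$, uniformly in $r$ and $n$.

Consequently every limit $w$ of dilates of $U_n/\beta_n$ has $A=B=0$, $Z\ne\emptyset$ and $m_z\le C|z|^a$. By symmetry $Z$ lies on the axis. We claim that $w$ is a chain. Otherwise a diagonal sequence of dilates of $U_n$ would have one of the following:
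\begin{itemize}[leftmargin=2em]
\item a limit without poles, if the gaps $t_{j+1}-t_j$ are unbounded or infinite;
\item a point near $e_N$ at which the values are much larger than $\beta_n^{-1}$, if $\inf\mu_j=0$;
\item two points tending to $e_N$, at a distance much larger than $\ep(\PP_n)$, at which the values are at least $c\beta_n^{-1}$, if the gaps are not bounded below.
\end{itemize}
The first is impossible by the above, and the other two contradict \eqref{eq:LN}. Finally, \eqref{eq:bal} holds and $P_0(w)=P_0(w_*)$, so Lemma \ref{lem:chain} applies.
\end{proof}

A \emph{peak} of $u\in\mathcal S_n$ is a local maximum point $z$ of $u$ with $\Phi_u(z)\ge\frac12\BB_\ep(0)$. By \eqref{eq:LN}, the blow-ups at a pole converge in $C^2_\loc$ to $\BB_1$, whose only critical point is nondegenerate. So in a fixed annulus, for large $n$, there is exactly one peak near each pole, and there are no others.

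We dilate $U_\PP$ so that $e_N$ is a peak. On the axis its profile has one local maximum per period, so $U_\PP$ has one peak per period. Lemma \ref{lem:conv} thus gives $T(\PP)\to T_*$ and $\sup\Phi_{U_\PP}\asymp\beta^{-1}\asymp|\PP|^{-1/2}$.

Let $u\in\mathcal S_n$ have Pohozaev integral $\PP$ and consecutive peaks $z_j=e^{t_j}(\eta_j,1)$, where $\eta_j\in\R^{N-1}$ and $t_j$ increases. Set $\mathcal A=\{y\in\R^N_+:|\log|y||<\frac23T_*\}$ and
\begin{gather*}
u^j(y)=e^{at_j}u\big(e^{t_j}(y'+\eta_j,y_N)\big),\\
D_j=\sup_{\mathcal A}\frac{|u^j-U_\PP|}{\BB_\ep(\cdot-e_N)}+|t_{j+1}-t_j-T(\PP)|+|\eta_j| .
\end{gather*}

\begin{proposition}\label{prop:contr}
There are $J$ and $n$ such that $D_0\le\frac12\max_{|j|\le J}D_j$ for every $u\in\mathcal S_n$ with a peak $z_0\in\partial B_1$.
\end{proposition}

\begin{proof}
Otherwise, along a sequence $n\to\infty$, there are $u_n\in\mathcal S_n$ and $J_n\to\infty$ such that $D_{n,j}<2D_{n,0}=:2D_n$ for $|j|\le J_n$. Let $U_n=U_{\PP_n}$ and $\ep_n=\ep(\PP_n)$. For fixed $j$, both $u_n^j/\beta_n$ and $U_n/\beta_n$ converge to $w_*$. Moreover, $u^j_n$ and $U_n$ are at most $C\BB_{\ep_n}(\cdot-e_N)$ in $\mathcal A$. Therefore $\psi_{n,j}=(u_n^j-U_n)/D_n$ satisfies, in $\mathcal A$,
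\begin{equation}\label{eq:psi}
\begin{gathered}
-\Delta\psi_{n,j}=V_{n,j}\psi_{n,j},\qquad0\le V_{n,j}\le C\BB_{\ep_n}(\cdot-e_N)^{q-2},\\
|\psi_{n,j}|\le2\BB_{\ep_n}(\cdot-e_N),\qquad\nabla\psi_{n,j}(e_N)=0 .
\end{gathered}
\end{equation}

\emph{Step 1.} Along a subsequence, $\psi_{n,j}/\beta_n\to\psi_j$ in $C^1_\loc(\mathcal A\setminus\{e_N\})$, up to the flat boundary. The limit is harmonic and $|\psi_j|\le2|y-e_N|^{2-N}$, so its singular part is $\xi_j|y-e_N|^{2-N}$ with $|\xi_j|\le2$. We may also assume that
\[
\frac{t_{n,j+1}-t_{n,j}-T(\PP_n)}{D_n}\to\delta_j,\qquad\frac{\eta_{n,j}}{D_n}\to\bar\eta_j,\qquad|\delta_j|,|\bar\eta_j|\le2 .
\]
Expressing $u_n^{j+1}$ in terms of $u_n^j$ and using the periodicity of $U_n$, we find that, on $\mathcal A\cap e^{-T_*}\mathcal A$,
\begin{equation}\label{eq:overlap}
\psi_{j+1}(y)=e^{aT_*}\psi_j(e^{T_*}y)+\delta_j(y\cdot\nabla+a)w_*+(\bar\eta_{j+1}-e^{-T_*}\bar\eta_j)\cdot\nabla'w_* .
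\end{equation}

For small $\tau$ let $t_0^\tau=0$, $t_{j+1}^\tau-t_j^\tau=T_*+\tau\delta_j$ and
\[
w_\tau=\sum_j(1+\tau\xi_j)e^{at_j^\tau}G\big(\cdot,e^{t_j^\tau}(\tau\bar\eta_j,1)\big).
\]
Let $w_\tau^j$ be this function recentred at its $j$th pole, in the same way as $u^j$, and let $\dot w_j=\partial_\tau w_\tau^j|_{\tau=0}$. The functions $\dot w_j$ also satisfy \eqref{eq:overlap}, and they have the same singular parts as the $\psi_j$. The differences $\psi_j-\dot w_j$ are bounded uniformly in $j$, by the exponential convergence of the series. After dilation they glue to a harmonic function in $\R^N_+$ which vanishes on $\partial\R^N_+\setminus\{0\}$ and is $O(|y|^{-a})$. Separation of variables shows that such a function is zero. Hence $\psi_j=\dot w_j$.

\emph{Step 2.} We subtract the identities \eqref{eq:Q} for $u_n^j$ and $U_n$ on a small sphere about $e_N$, and divide by $D_n\beta_n^2$. The right-hand sides contribute $O(\beta_n^{q-2})$. By Step 1 and \eqref{eq:Qw}, the value and the gradient at $e_N$ of the regular part of $w_\tau^j$ have zero derivative at $\tau=0$.

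For the horizontal gradient this reads
\[
\sum_{l\ne0}\hat g_l\,\big(e^{-lT_*}\bar\eta_j-\bar\eta_{j+l}\big)=0,\qquad\hat g_l=\sinh^{-N}\frac{|l|T_*}2-\cosh^{-N}\frac{lT_*}2>0 .
\]
So $\sup|\bar\eta_j|\sum\hat g_l\cosh(lT_*)\le\sup|\bar\eta_j|\sum\hat g_l$, and $\bar\eta_j=0$ for all $j$. The condition on the value is then the linearization of \eqref{eq:c1}.

Next, a horizontal translation by $\eta_{n,j}$ changes the Pohozaev multiplier by $\eta_{n,j}\cdot\nabla'u_n^j$. Hence, for $r=e^{T_*/2}$,
\[
P(r,u_n^j)=\PP_n+O(|\eta_{n,j}|\beta_n^2)=P(r,U_n)+o(D_n\beta_n^2).
\]
In the limit this gives the linearization of \eqref{eq:c2}. By Lemma \ref{lem:chain}, $\xi_j=\delta_j=0$, and so $\psi_j=0$ for all $j$.

\emph{Step 3.} Fix a small ball $B$ about $e_N$. By Step 2, $\psi_{n,0}=o(\beta_n)$ uniformly in $\mathcal A\setminus B$, and in $C^1(\partial B)$. Near the two hemispheres bounding $\mathcal A$ we use here the relations with $j=\pm1$ which led to \eqref{eq:overlap}.

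By \eqref{eq:psi}, the functions $\hat\psi_n(x)=\ep_n^a\psi_{n,0}(e_N+\ep_nx)$ converge along a subsequence to a solution of
\[
-\Delta\hat\psi=(q-1)\BB_1^{q-2}\hat\psi\ \text{ in }\R^N,\qquad|\hat\psi|\le2\BB_1,\qquad\nabla\hat\psi(0)=0 .
\]
The nondegeneracy of $\BB_1$ \cite{BE} gives $\hat\psi=c\,\partial_\ep\BB_\ep|_{\ep=1}$. By dominated convergence,
\[
ca\int\BB_1^{q-1}=(q-1)\int\BB_1^{q-2}\hat\psi=-\lim\ep_n^{-a}\int_{\partial B}\partial_\nu\psi_{n,0}=0 ,
\]
so $\hat\psi=0$. Consequently $|\Delta\hat\psi_n|\le o(1)(1+|x|)^{-N-1}$ uniformly on the rescaled ball. Green's representation in $B$ now gives $|\psi_{n,0}|\le o(1)\BB_{\ep_n}(\cdot-e_N)$ there. Together with $\delta_0=\bar\eta_0=0$, this yields $D_n=o(D_n)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Take $J$ and $n$ as in Proposition \ref{prop:contr}, with $n$ large, and let $\delta_N=1/n$. The assertions on $T(\PP)$ and $\sup\Phi_{U_\PP}$ were proved above.

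(i) All dilates of a global solution with invariant $\PP$ belong to $\mathcal S_n$. Its peaks form a two-sided sequence, and $(D_j)$ is bounded. Proposition \ref{prop:contr}, applied at each peak, gives $\sup D_j\le\frac12\sup D_j$. Hence $D_j=0$ for all $j$, which is the claim.

(ii) By \eqref{eq:poh} and Theorem \ref{thm:main}(i), $u_r\in\mathcal S_n$ for all small $r$. So $M_k=\sup_{j\le k}D_j$ is finite and satisfies $M_k\le\frac12M_{k+J}$ for all sufficiently negative $k$. Thus $D_j\to0$ geometrically as $j\to-\infty$, and $t_j-jT(\PP)$ converges at the same rate. This gives $|u-U|\le C|x|^{\gamma-a}$ for a dilate $U$ of $U_\PP$. The boundary gradient estimate for $u-U$ improves the bound to $Cx_N|x|^{\gamma-N/2}$, and $U\asymp x_N|x|^{-N/2}$.
\end{proof}

\section{Singular limits in the Li--Lin problem}\label{sec:tower}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Since $s>0$, Lemma \ref{lem:alt} gives $u_r\asymp b(r)\operatorname{dist}(\cdot,r^{-1}\partial\Om)$ on $\partial B_1$ for small $r$. We write $t=\log r$.

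\emph{Step 1.} For a function \eqref{eq:w} with $Z=\emptyset$ we have $\partial_t^2b=\frac{N^2}4b$. So we may fix a small $\eta>0$ such that $\partial_t^2b\ge b$ whenever $r$ is small and $b(r,u)\le\eta$. If $b<\eta$ for all small $r$, this forces $b\to0$, which Lemma \ref{lem:remov} excludes. Hence $\{b\ge\eta\}$ accumulates at $0$.

Along this set, the dilates of $u$ converge, up to subsequences, to global solutions with invariant $0$. By Proposition \ref{prop:global}(ii), the set therefore splits into clusters of bounded length in $t$, separated by gaps whose lengths tend to infinity. Choose one point $r_k$ in each cluster. Then $(u_{r_k})$ has the stated limits, and $\partial_t^2b\ge b$ in the gaps gives
\begin{equation}\label{eq:rough}
b(r)\le C\Big(\frac r{r_k}+\frac{r_{k+1}}r\Big)\qquad\text{for }r_{k+1}\le r\le r_k .
\end{equation}

\emph{Step 2.} Extend $u$ by zero and let $Y(t)=\int_{S^{N-1}}u_r\,\sigma_N$, so that $Y\asymp b$. The extension adds the measure $|\partial_\nu u|\,d\sigma$ on $\partial\Om$ to $\Delta u$, and $|\sigma_N|\le Cr^\alpha$ there. Hence
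\[
Y''=\Big(\frac{N^2}4+E\Big)Y,\qquad|E|\le C(b^{q-2}+r^\theta+r^\alpha).
\]
By \eqref{eq:rough}, there is $L$ such that, for large $k$, $|E|\le1$ on $I_k=[\log r_{k+1}+L,\log r_k-L]$ and $\int_{I_k}|E|\le C$. On $I_k$ the function $Y$ is convex, comparable to $1$ at the endpoints, and small at the midpoint. Let $\log\rho_k$ be its minimum point.

To the right of this point $Y'/Y\ge0$, and $\zeta=\frac N2-Y'/Y$ satisfies $\zeta'=-(\frac N2+Y'/Y)\zeta-E$. Thus $|\zeta|'\le-\frac N2|\zeta|+|E|$, and $\int|\zeta|\le C$. The same argument applies on the left. We obtain
\begin{equation}\label{eq:neck}
b(r)\asymp\Big(\frac r{r_k}\Big)^{\frac N2}\ \text{ on }[\rho_k,r_k],\qquad b(r)\asymp\Big(\frac{r_{k+1}}r\Big)^{\frac N2}\ \text{ on }[r_{k+1},\rho_k].
\end{equation}
This gives the second relation in \eqref{eq:law}, and $b(\rho_k)^2\asymp(r_{k+1}/r_k)^{N/2}$.

\emph{Step 3.} Since $Y'(\log\rho_k)=0$, the limits of $u_{\rho_k}/b(\rho_k)$ have $A=B>0$. So $-P(\rho_k,u)\asymp b(\rho_k)^2$ by Lemma \ref{lem:neg}. On the other hand, \eqref{eq:neck} and the boundedness of $b$ give
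\begin{gather*}
\int_{\Om\cap B_{\rho_k}}\frac{u^p}{|x|^{s_1}}\asymp\int_0^{\rho_k}r^{\theta-1}b^p\,dr\asymp r_{k+1}^\theta,\\
\int_{\partial\Om\cap B_{\rho_k}}|x\cdot\nu||\partial_\nu u|^2\le C\int_0^{\rho_k}r^{\alpha-1}b^2\,dr\le Cr_{k+1}^\alpha .
\end{gather*}
Since $\PP(u)=0$ and $\theta<\alpha$, \eqref{eq:poh} yields $-P(\rho_k,u)\asymp\la r_{k+1}^\theta$ for large $k$. Hence $(r_{k+1}/r_k)^{N/2}\asymp\la r_{k+1}^\theta$.

Finally, let $u_n\in H^1_0(\Om)$ be positive solutions with $\la_n\to\la^*$ and $u_n\to u_0$. By \cite[Lemma 2.1, Proposition 3.1 and Corollary 3.4]{HL}, $\Phi_{u_n}\le C$ and $|P(r,u_n)|\le C(r^\theta+r^\alpha)$ for small $r$, uniformly in $n$. Both bounds pass to the limit, so $\Phi_{u_0}$ is bounded and $\PP(u_0)=0$.
\end{proof}

\begin{remark}
Two questions are not answered here. First, the classification in Theorem \ref{thm:unique} is limited to $s=0$ and small $|\PP|$. We expect that, for every $s$, each global solution with $\PP<0$ is either homogeneous or a dilate of $U_\PP$. Second, Theorem \ref{thm:tower} determines the only possible form of a singular limit at $\la^*$, but it does not decide whether such a limit occurs in some domain.
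\end{remark}

\begin{thebibliography}{99}

\bibitem{A} H. Amann, \emph{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. \textbf{18} (1976).

\bibitem{AKW} W. Ao, S. Katayama and J. Wei, \emph{Boundary singularities for the Lane--Emden equation}, arXiv:2611.09221.

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. \textbf{22} (1991).

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991).

\bibitem{BPV} M.-F. Bidaut-V\'eron, A. C. Ponce and L. V\'eron, \emph{Isolated boundary singularities of semilinear elliptic equations}, Calc. Var. Partial Differential Equations \textbf{40} (2011).

\bibitem{B} F. G. Bogo, \emph{Global classification of the flat singular Escobar--Yamabe equation}, arXiv:2611.11400.

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989).

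\bibitem{CZZ} G. Cerami, X. Zhong and W. Zou, \emph{On some nonlinear elliptic PDEs with Sobolev--Hardy critical exponents and a Li--Lin open problem}, Calc. Var. Partial Differential Equations \textbf{54} (2015).

\bibitem{CL} C.-C. Chen and C.-S. Lin, \emph{Estimate of the conformal scalar curvature equation via the method of moving planes II}, J. Differential Geom. \textbf{49} (1998).

\bibitem{D} E. N. Dancer, \emph{New solutions of equations on $\R^n$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{30} (2001).

\bibitem{DLN} D. G. de Figueiredo, P.-L. Lions and R. D. Nussbaum, \emph{A priori estimates and existence of positive solutions of semilinear elliptic equations}, J. Math. Pures Appl. \textbf{61} (1982).

\bibitem{DMP} M. del Pino, M. Musso and F. Pacard, \emph{Boundary singularities for weak solutions of semilinear elliptic problems}, J. Funct. Anal. \textbf{253} (2007).

\bibitem{DLY} Y. Deng, C.-S. Lin and S. Yan, \emph{On the prescribed scalar curvature problem in $\R^N$, local uniqueness and periodicity}, J. Math. Pures Appl. \textbf{104} (2015).

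\bibitem{GS1} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. \textbf{34} (1981).

\bibitem{GS2} B. Gidas and J. Spruck, \emph{A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations \textbf{6} (1981).

\bibitem{HL} Q. He and Z. Lv, \emph{A sharp threshold in the Li--Lin open problem}, arXiv:2611.30561.

\bibitem{JLX} T. Jin, Y. Liao and J. Xiong, \emph{Classification and asymptotics for the boundary Yamabe equation with an isolated singularity}, arXiv:2611.07636.

\bibitem{KMPS} N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen, \emph{Refined asymptotics for constant scalar curvature metrics with isolated singularities}, Invent. Math. \textbf{135} (1999).

\bibitem{KLW} V. Kozlov, E. Lokharu and M. H. Wheeler, \emph{Nonexistence of subcritical solitary waves}, Arch. Ration. Mech. Anal. \textbf{241} (2021).

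\bibitem{L} Y. Y. Li, \emph{Prescribing scalar curvature on $S^n$ and related problems, Part I}, J. Differential Equations \textbf{120} (1995).

\bibitem{LL} Y. Y. Li and C.-S. Lin, \emph{A nonlinear elliptic PDE with two Sobolev--Hardy critical exponents}, Arch. Ration. Mech. Anal. \textbf{203} (2012).

\bibitem{LN} Y. Y. Li and L. Nguyen, \emph{Symmetry, quantitative Liouville theorems and analysis of large solutions of conformally invariant fully nonlinear elliptic equations}, Calc. Var. Partial Differential Equations \textbf{56} (2017).

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. \textbf{139} (2007).

\bibitem{SZ} L. Song and W. Zou, \emph{Boundary singularities for weak solutions of semilinear elliptic problems throughout the subcritical range}, arXiv:2611.19971.

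\bibitem{WX} H.-Y. Wang and J. Xiong, \emph{The critical semilinear elliptic equation with isolated boundary singularities II}, preprint.

\bibitem{X} J. Xiong, \emph{The critical semilinear elliptic equation with isolated boundary singularities}, J. Differential Equations \textbf{263} (2017).

\end{thebibliography}

\end{document}
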